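# An exact formula for the parametrized topological complexity of sphere bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Weinberger bounded the parametrized topological complexity of a sphere bundle from both sides, and showed that their bounds agree over bases of small dimension. We prove an exact formula with no hypothesis on dimension, rank or orientability, and extend it to all sequential complexities. It shows that their upper bound is always correct to within one, and it proves the parametrized Iwase–Sakai conjecture for sphere bundles of vector bundles. We also show that the Euler class lower bounds can fail by an arbitrarily large amount, and we settle the remaining cases of unit tangent bundles of spheres.

## 1. Introduction

Let $\xi$ be a Euclidean vector bundle of rank $n+1\ge2$ over a nonempty CW complex $B$, and let $X=S(\xi)$ be its sphere bundle. For $r\ge2$, the sequential parametrized topological complexity $\mathsf{TC}_r$ of $X\to B$ is the least $k$ such that the fibre power $X^r_B$ has an open cover $U_0,\dots,U_k$ with the following property: on each $U_i$ one can continuously choose a path in the fibre that visits the $r$ given points at prescribed times [CFW, FP].

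Write $\mathsf{TC}=\mathsf{TC}_2$. The monoidal version $\mathsf{TC}^M$ requires in addition that each $U_i$ contain the diagonal and that the paths be constant there.

Let $\zeta$ be the rank $n$ bundle over $X$ with fibre $\zeta_u=u^\perp$. Then $S(\zeta)\to X$ is the bundle called $\ddot\xi$ in [FW]. Put $s=\mathsf{secat}(\ddot\xi)$, and let $h_e$ be the height of the Euler class of $\zeta$. For finite $B$, let $\gamma=\gamma(\zeta)\in\omega^0(X;-\zeta)$ be the stable cohomotopy Euler class, and let $h\ge h_e$ be the largest integer with $\gamma^h\neq0$.

### Previous results

* Farber and Weinberger [FW] proved $h_e+1\le\mathsf{TC}\le s+1$ for oriented $\xi$, with equalities if $\dim B\le nh_e$. A mod 2 lower bound is in [FW2].
* Crabb [C] improved the lower bound to $h+1$. He proved $\mathsf{TC}=h+1=s+1$ when $\dim B<(2h+1)n-2$.
* Farber and Paul [FP] extended the bounds of [FW] to $h_e+r-1\le \mathsf{TC}_r\le s+r-1$. They asked whether $\mathsf{TC}_r=r-1$ for all $r$ forces $\xi$ to have a complex structure.
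* Minowa [Mi] used weak category to study fibrations over spheres. For $\xi=TS^m$ he proved $\mathsf{TC}=2$ if $m\not\equiv2\pmod 4$. He left the cases $m=10,14,18,\dots$ undetermined.
* Arora and Daundkar [AD] formulated the parametrized Iwase–Sakai conjecture $\mathsf{TC}=\mathsf{TC}^M$. They proved it under additional hypotheses, such as a bound on dimension.

### New results

Call a fibrewise map *null* if it is fibrewise homotopic to a map that factors through a section of the target. For $j\ge0$ define
$$\rho_j=\min\{k\ge j:\ \text{the inclusion } S(j\zeta)\to S((k+1)\zeta)\text{ is null over }X\},$$
with $\min\emptyset=\infty$. The condition says that the inclusion extends to a fibrewise map $D(j\zeta)\to S((k+1)\zeta)$ of the disc bundle. Thus $\rho_0=s$, and $\rho_1$ is the relative category $\mathsf{relcat}(\ddot\xi)$ of Doeraene and El Haouari [DE].

**Theorem A.** *For every $\xi$ and every $r\geq2$,*
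$$\mathsf{TC}_r=\rho_{r-1}.$$
*Moreover $\mathsf{TC}=\mathsf{TC}^M=\mathsf{relcat}(\ddot\xi)$.*

**Corollary B.**

1. *For every $\xi$,*
$$\mathsf{secat}(\ddot\xi)\le \mathsf{TC}\le \mathsf{secat}(\ddot\xi)+1\qquad\text{and}\qquad \mathsf{TC}_r\le\mathsf{TC}_{r+1}\le\mathsf{TC}_r+1.$$
2. *If $B$ is finite and $\dim B<(2h+r)n-2$, then $\mathsf{TC}_r=h+r-1$. In particular, over any finite base this equality holds for all large $r$.*

For $r=2$, part 2 extends Crabb's range for $\mathsf{TC}=h+1$ by $n$ dimensions. The extra range contains Minowa's undetermined cases.

**Theorem C.** *If $\xi=TS^m$ with $m\equiv2\pmod4$, then $\mathsf{TC}_r=r-1$ for all $r\ge2$. If also $m\ge10$, then $\mathsf{TC}=s=1$.*

So the Farber–Weinberger upper bound can be strict. Both values in the first inequality of Corollary B occur, since complex bundles have $s=0$ and $\mathsf{TC}=1$. The bundle $TS^{10}$ also answers the question of Farber and Paul in the negative.

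Finally, the new lower bound $s$ can exceed the bounds $h_e+1$ and $h+1$ by any amount.

**Theorem D.** *For every $n\geq1$ and every $M$ there is a bundle of rank $n+1$ over a finite complex with $\mathsf{TC}\ge s\ge M$ and $h\le5$. If $n\ge3$, one can have $h\le 1$.*

The main work is the lower bound in Theorem A. A motion planner may use arbitrary paths, whereas $\ddot\xi$ records only shortest geodesics between antipodal points. Lemma 1 removes this difference. A planner also need not be constant on the diagonal, and Proposition 2 deals with that.

Spaces are compactly generated. The spaces $X^r_B$ are paracompact and have CW homotopy type. Throughout, $j=r-1$, and points of $X_B^r$ are written $(u,u_1,\dots,u_j)$.

## 2. The upper bound

Suppose that $k\ge j$ and that $S(j\zeta)\to S((k+1)\zeta)$ is null. We prove $\mathsf{TC}_r\le k$.

Choose $\ell_0,\dots,\ell_k\in\mathbb R^j$, any $j$ of which are linearly independent. For $x=(x_1,\dots,x_j)\in j\zeta$ put $\ell_i(x)=\sum_l\ell_{il}x_l$. The map $(\ell_0,\dots,\ell_k)$ is the standard inclusion followed by an automorphism of $\mathbb R^{k+1}$. Hence for each $\delta>0$ there is a nowhere zero fibrewise map
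$$v=(v_0,\dots,v_k):j\zeta\to(k+1)\zeta,\qquad v_i(x)=\ell_i(x)\ \text{ for }|x|\ge\delta .$$

Consider the pairs $I\subset\{0,\dots,k\}$, $J\subset\{1,\dots,j\}$ with $|I|\le j<|I|+|J|$. For each such pair, choose a nonzero vector $c^{I,J}$ in the span of $\{\ell_i:i\in I\}$ that is supported on $J$. Choose $\varepsilon\in(0,1)$ so small that every nonzero entry of each $c=c^{I,J}$ exceeds $\varepsilon\sum_l|c_l|$ in absolute value. Put $\tau_i=\varepsilon^{i+1}$ and $\delta=\tau_k$.

Given $(u,u_1,\dots,u_j)$, let $x_l$ be the orthogonal projection of $u_l$ to $\zeta_u$. Define open sets
$$U_i=\{v_i(x)\ne0\ \text{ and }\ |x_l|\neq\tau_i\text{ for all }l\}.$$
On $U_i$ the point $\sqrt{1-\tau_i^2}\,u+\tau_iv_i(x)/|v_i(x)|$ differs from all of $u,u_1,\dots,u_j$. Straight segments in stereographic coordinates from this point give a continuous planner on $U_i$.

It remains to show that the $U_i$ cover. If $|x|<\delta$, any $i$ with $v_i(x)\ne0$ works. Suppose that $|x|\ge\delta$ and that the point lies in no $U_i$. Put $I=\{i:\ell_i(x)=0\}$. Then $|I|<j$, because $x\ne0$.

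For each $i\notin I$ choose an index $l$ with $|x_l|=\tau_i$. These indices are distinct, and they form a set $J$ with $|I|+|J|=k+1>j$. For $c=c^{I,J}$ we then have $\sum_{l\in J}c_lx_l=0$. Among the $x_l$ with $c_l\neq0$, the longest is at least $1/\varepsilon$ times as long as each of the others. This contradicts the choice of $\varepsilon$. Hence $\mathsf{TC}_r\le\rho_{r-1}$.

**A monoidal planner for $r=2$.** Take all $\ell_i=1$ and $\delta=1$, so that $v_i(w)=w$ on $S(\zeta)$. For $w\in D(\zeta_u)$ put
$$\kappa(w)=(2|w|^2-1)u+2\sqrt{1-|w|^2}\,w.$$
The map $w\mapsto(u,\kappa(w))$ presents $X\times_BX$ as the quotient of $D(\zeta)$ that collapses each $S(\zeta_u)$ to $(u,u)$. The images of the sets $\{v_i\ne0\}$ form an open cover, and each contains the diagonal. The paths
$$t\mapsto\kappa\big((1-t)v_i(w)/|v_i(w)|+tw\big)$$
run from $u$ to $\kappa(w)$ and are constant when $|w|=1$. They therefore descend to the quotient, and $\mathsf{TC}\le\mathsf{TC}^M\le\rho_1$.

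## 3. The lower bound: setup and circle bundles

Suppose that $\mathsf{TC}_r\le k$, with cover $U_0,\dots,U_k$. Then $k\ge\mathsf{TC}_r(S^n)\ge j$. Put $d=k+1-j\ge1$.

Choose $\alpha:\{0,\dots,k\}\to\{1,\dots,j\}$ taking the value $1$ exactly $d+1$ times and every other value once. From the planner on $U_i$ we retain only the path from $u$ to $u_{\alpha(i)}$. We must show that $S(j\zeta)\to S((k+1)\zeta)$ is null.

First let $n=1$. The exponential map $\exp_u$ from $\zeta_u$ to the circle containing $u$ is a covering. Lifting the retained paths gives continuous maps $\vartheta_i:U_i\to\zeta$ over $X$ with $\exp_u\vartheta_i=u_{\alpha(i)}$.

Choose functions $\lambda_i:X^r_B\to[0,1]$ supported in $U_i$, with $\max_i\lambda_i=1$. For $x\in j\zeta_u$ put
$$c(x)=(u,-\exp_ux_1,\dots,-\exp_ux_j),\qquad v_i(x)=x_{\alpha(i)}-(\lambda_i\vartheta_i)(c(x)).$$
If $\lambda_i(c(x))=1$, then $x_{\alpha(i)}$ and $\vartheta_i(c(x))$ have antipodal exponentials, so $v_i(x)\ne0$. Thus $v=(v_i):j\zeta\to(k+1)\zeta$ has no zeros.

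The fibres of $X_B^r\to X$ are compact. So $v$ differs from the linear injection $\ell(x)=(x_{\alpha(i)})_i$ by at most a continuous function $b(u)$. On the spheres of radius $b(u)+1$, the straight homotopy from $v$ to $\ell$ has no zeros. Since $v$ extends over the discs without zeros, the map of sphere bundles induced by $\ell$ is null. Up to an automorphism of $\mathbb R^{k+1}$, the map $\ell$ is the standard inclusion. This proves Theorem A for $n=1$.

## 4. The lower bound for $n\ge2$

We work in the $\infty$-category of spaces over a base. Thus pushouts, pullbacks and limits are homotopy ones, commutative diagrams include their homotopies, and equivalences are detected on fibres. The terminal object, which is the base itself, is written $\mathbf 1$. A map is null when it factors through the terminal object.

The join $C*Q$ is the pushout of $C\leftarrow C\times Q\to Q$. Pullback along any map preserves pushouts, by Mather's second cube theorem [Ma], and so it preserves joins. Pullbacks of spaces over $X$ keep their names.

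We use the following notation.

* $A=S(\zeta)$, so that $A^{*i}=S(i\zeta)$.
* $Y=X\times_BX$, regarded as a space over $X$ by the first projection. It is the fibrewise suspension $A*\{y_+,y_-\}$, with poles $y_\pm(u)=(u,\pm u)$.
* $\mathcal P\to Y$ is the endpoint fibration of fibrewise paths starting at $y_+$. Over $Y$, it is equivalent to $y_+:\mathbf 1\to Y$.
* $P=y_-^*\mathcal P$ is the bundle of paths from $y_+$ to $y_-$.
* $\mu:A\to P$ sends $a$ to the meridian through $a$. On each fibre it is the inclusion of the bottom cell $S^{n-1}\to\Omega S^n$.

### 4.1. Retracting paths to geodesics

The telescope argument below is modelled on Gray's construction of the Theriault product of co-H-spaces [G]. Here no base points are available, because $A$ and $P$ need not have sections.

**Lemma 1.** *For $k\ge1$, the map $\mu^{*(k+1)}:A^{*(k+1)}\to P^{*(k+1)}$ has a left homotopy inverse over $X$.*

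*Proof.* We write formulas on one fibre. They are $O(n)$-equivariant, so they define fibrewise maps and homotopies.

For points $w,w'$ of a space $W$, let $\Phi_{w,w'}:Y=A*\{y_+,y_-\}\to A*W$ be induced by $y_+\mapsto w$ and $y_-\mapsto w'$. Define, naturally in $W$,
$$\psi_W:P*W\to A*(P\sqcup W),\qquad (1-t)p+tw\longmapsto\Phi_{p,w}(p(t)).$$
This is well defined, since its value is $p$ at $t=0$ and $w$ at $t=1$. Composing $\psi_P$ with the fold map gives $\phi:P*P\to A*P$.

The map $\phi$ sends the segment from $\mu(a)$ to $w$ to the broken path $\mu(a)\to a\to w$. The first leg of this path does not depend on $w$. Shrinking that leg gives
$$\phi\circ(\mu*1)\simeq\mathrm{id}_{A*P}.\tag{1}$$

Let $f$ be the composite
$$A*P\xrightarrow{\text{swap}}P*A\xrightarrow{1*\mu}P*P\xrightarrow{\ \phi\ }A*P .$$
On a fibre, let $G\subset\widetilde H_*(A*P)$ be the image of $\widetilde H_*(A*A)$ under the injection $(1*\mu)_*$. By (1), we have $f\circ(1*\mu)\simeq(1*\mu)\circ\text{swap}$. Hence $f_*$ restricts to an automorphism of $G$.

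We claim that the image of $f_*$ lies in $G$. The sequence
$$A*A\to A*(P\sqcup A)\to A*(P\sqcup\mathrm{pt})$$
is a homotopy cofibre sequence, since the second map replaces $A*A$ by the contractible space $A*\mathrm{pt}$. By naturality, the composite of $\psi_A$ with the second map factors through the contractible space $P*\mathrm{pt}$. So the image of $(\psi_A)_*$ comes from $\widetilde H_*(A*A)$. The claim follows because $\phi\circ(1*\mu)$ is $\psi_A$ followed by the map induced by $(\mathrm{id},\mu):P\sqcup A\to P$.

Let $T$ be the fibrewise mapping telescope of $f$. By the last two paragraphs, the composite $A*A\to A*P\to T$ is a homology isomorphism on fibres. These fibres are simply connected, since $n\ge2$. The composite is therefore an equivalence over $X$, and $1*\mu:A*A\to A*P$ has a left inverse.

To retract $P^{*(k+1)}$, apply $\phi$ to the first two factors. Then apply the left inverse of $1*\mu$ to replace the remaining factors $P$ by $A$, one at a time. ∎

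### 4.2. From free sections to pointed sections

In this subsection the base may be any space mapping to $X$. For a space $Q$ over that base, put $Z(Q)=\mathcal P*_Y(Y\times Q)$. This is the following pushout over $Y$:
$$\begin{array}{ccc}Q&\longrightarrow&\mathbf 1\\ {\scriptstyle y_+\times 1}\big\downarrow&&\big\downarrow{\scriptstyle z}\\ Y\times Q&\xrightarrow{\ \iota\ }&Z(Q).\end{array}\tag{2}$$

Write $[K\leftarrow L\to M]$ for a pushout. We have $Y=[\mathbf 1\leftarrow A\to\mathbf 1]$, with $y_-$ on the left and $y_+$ on the right. Hence $Y\times Q=[Q\leftarrow A\times Q\to Q]$. Pasting pushouts gives, over $Y$,
$$Z(Q)\simeq[Q\leftarrow A\times Q\to\mathbf 1]\simeq[A*Q\leftarrow A\to\mathbf 1].\tag{3}$$
In both presentations the right-hand term maps to $Z(Q)$ by $z$.

More generally, any space $F$ over $Y$ is the pushout $[y_-^*F\leftarrow A\times y_-^*F\to y_+^*F]$. Joining with $\mathcal P$ pushes it out along $y_+^*F\to\mathbf 1$. Thus
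$$\mathcal P*_YF\simeq Z(y_-^*F)\quad\text{over }Y.\tag{4}$$

Call a map $g:C\to Q$ *admissible* if $Q$ has nonempty fibres and $\iota\circ(1\times g):Y\times C\to Z(Q)$ is null over $Y$.

**Proposition 2.** *If $g$ is admissible, then $Z(g):Z(C)\to Z(Q)$ is null over $Y$. Consequently $1*g:P*C\to P*Q$ is null.*

For $C=\emptyset$ this says that if $Z(Q)\to Y$ has a section, then it has one that takes $y_+$ to $z$.

*Proof.* The second assertion follows from the first by pulling back along $y_-$. To prove the first, we replace $g$ by an admissible map with a more highly connected target, and then iterate.

Choose a section $\sigma:Y\to Z(Q)$ and a homotopy $H:\iota\circ(1\times g)\simeq\sigma\circ\mathrm{pr}_Y$ over $Y$. Let
$$R=Y\times_{Z(Q)}\mathbf 1$$
be the pullback of $\sigma$ and $z$. On $y_+\times C$, square (2) identifies $\iota\circ(1\times g)$ with $z$. Together with $H$, this defines a map $g':C\to R$.

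*(a) The map $Z(g)$ factors through $Z(g')$ over $Y$.*

The pullback $R$ may be formed over $Y$, where $Y$ is terminal. Its projection to $Y$ is then $R\to\mathbf 1\xrightarrow{y_+}Y$. So the pullback square is a homotopy over $Y$ between $z$ and the restriction of $\sigma\circ\mathrm{pr}_Y:Y\times R\to Z(Q)$ to $y_+\times R$.

By (2), these data define a map $Z(R)\to Z(Q)$ over $Y$. By the definition of $g'$, the homotopy $H$ identifies the composite $Z(C)\to Z(R)\to Z(Q)$ with $Z(g)$.

*(b) If the fibres of $Q$ are $c$-connected, with $c\ge-1$, then those of $R$ are $(c+1)$-connected.*

Over a point $x$ of the base, the fibre of $Z(Q)\to Y$ is $\Omega S^n*Q_x$, which is $(c+n)$-connected. The space $R_x$ is the homotopy fibre of a section of this map. So $R_x\simeq\Omega(\Omega S^n*Q_x)$ is $(c+n-1)$-connected, and $n\ge2$.

*(c) The map $g'$ is admissible.*

Pull back the last presentation in (3) along $\sigma$. With $K=(A*Q)\times_{Z(Q)}Y$, this gives
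$$Y\simeq[K\leftarrow A\times R\to R].$$
The map $\iota\circ(1\times g)$ is induced by a map of diagrams
$$(C\leftarrow A\times C\to C)\to(A*Q\leftarrow A\to\mathbf 1),$$
and $H$ lifts this map to the pulled-back diagram. We obtain maps of diagrams
$$(C\leftarrow A\times C\to C)\to(K\leftarrow A\times R\to R)\to(\mathbf 1\leftarrow A\times R\to R)\to(\mathbf 1\leftarrow A\to\mathbf 1).$$
The first is $g'$ on the right and $1\times g'$ in the middle. Taking pushouts gives
$$Y\times C\xrightarrow{\mathrm{pr}_Y}Y\longrightarrow[\mathbf 1\leftarrow A\times R\to R]\longrightarrow Y .$$
The last two maps compose to the identity, because $\sigma$ is a section. Therefore the map
$$[C\leftarrow A\times C\to C]\to[\mathbf 1\leftarrow A\times R\to R]$$
induced by $g'$ is null over $Y$.

Now interchange left and right, that is, pull back along the reflection of $Y$ that exchanges the poles. By the first presentation in (3), the map becomes $\iota\circ(1\times g'):Y\times C\to Z(R)$. The fibres of $R$ are nonempty by (b). This proves (c).

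Iterating the construction gives a tower
$$\cdots\to Z(Q_2)\to Z(Q_1)\to Z(Q_0)=Z(Q)$$
of spaces under $Z(C)$ and over $Y$. By (b), the connectivity of the fibres of $Z(Q_i)\to Y$ tends to infinity. By the Milnor exact sequence, the limit of the tower has contractible fibres over $Y$, so it is equivalent to $Y$. The map $Z(g)$ factors through this limit. ∎

### 4.3. End of the proof of Theorem A

Identify $X^r_B$ with the power $Y^j$ over $X$. Let $\mathcal P_l$ be the pullback of $\mathcal P$ along the $l$-th projection. The paths retained in Section 3, together with a partition of unity, give a section over $Y^j$ of
$$\mathcal P_1^{*(d+1)}*\mathcal P_2*\cdots*\mathcal P_j .$$
By (4) with $F=\mathcal P^{*d}$, we have $\mathcal P^{*(d+1)}\simeq\mathcal P*P^{*d}$ over $Y$. So $P^{*d}*\mathcal P_1*\cdots*\mathcal P_j$ has a section. This is the case $i=0$ of the following claim.

**Claim.** *For $0\le i\le j$, over the product $Y^{j-i}$ of the last $j-i$ factors, the map*
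$$A^{*i}\to P^{*(i+d)}*\mathcal P_{i+1}*\cdots*\mathcal P_j$$
*given by $\mu$ on the first $i$ join factors is null.*

Assume the claim for some $i<j$. Over the base $Y^{j-i-1}$, put
$$C=A^{*i},\qquad Q=P^{*(i+d)}*\mathcal P_{i+2}*\cdots*\mathcal P_j,$$
and let $g:C\to Q$ be given by $\mu$. The claim for $i$ says that $g$ is admissible. By Proposition 2, the map $P*C\to P*Q$ is null. Precomposing with $\mu*1$ gives the claim for $i+1$.

For $i=j$ we find that the composite $A^{*j}\to A^{*(k+1)}\to P^{*(k+1)}$ is null over $X$. By Lemma 1, the inclusion $A^{*j}\to A^{*(k+1)}$ is null. Hence $\rho_{r-1}\le\mathsf{TC}_r$. Together with Section 2, this proves Theorem A. ∎

## 5. Proof of Corollary B

Restricting a null-homotopy shows that $\rho_j\le\rho_{j+1}$. If $A^{*j}\to A^{*(k+1)}$ is null, its join with $\mathrm{id}_A$ factors through the fibrewise contractible space $A*\mathbf 1$. Hence $\rho_{j+1}\le\rho_j+1$. Since $\rho_0=s$, part 1 follows from Theorem A.

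For part 2 we use the following standard facts [C, §1; CJ, II.4]. Consider a vector bundle of rank $w$ over a finite complex, with a nowhere zero section on a subcomplex. If the section extends without zeros, its relative stable cohomotopy Euler class vanishes. The converse holds if the complex has dimension less than $2(w-1)$.

Apply this to the pullback of $(k+1)\zeta$ to $D(j\zeta)$, with the tautological section on $S(j\zeta)$. By multiplicativity, the relative Euler class is the Thom class of $j\zeta$ times $\gamma^{k+1-j}$. By the Thom isomorphism it vanishes exactly when $k\ge h+j$.

Thus $\rho_j\ge h+j$ always. Equality holds if
$$\dim B+(j+1)n<2\big((h+j+1)n-1\big),$$
which is the stated inequality. ∎

## 6. Proof of Theorem C

For $m=2$ the bundle is complex, so $s=0$ and $\rho_j=j$. Now let $m\ge6$, with $B=S^m$ and $n=m-1$. Since $m<2n-2$, by Corollary B it suffices to prove that $\gamma=0$.

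Here $X=V_2(\mathbb R^{m+1})$ and $S(\zeta)=V_3(\mathbb R^{m+1})$ are Stiefel manifolds. They contain the stunted projective spaces
$$X'=\mathbb{RP}^m/\mathbb{RP}^{m-2}=S^{m-1}\cup_2e^m\qquad\text{and}\qquad X''=\mathbb{RP}^m/\mathbb{RP}^{m-3}$$
respectively. The projection $S(\zeta)\to X$ restricts to the collapse $X''\to X'$, and $X=X'\cup e^{2m-1}$ [J].

*Step 1: $\gamma$ vanishes on $X'$.* Consider the cofibre sequence
$$S^{m-2}\to X''\to X'\to S^{m-1}.$$
The last map lies in the stable group $\{X',S^{m-1}\}=\mathbb Z/2$. The generator is the Hopf map on the top cell, and it is detected by $Sq^2$ in its cofibre.

In $H^*(\mathbb{RP}^m;\mathbb F_2)$ we have $Sq^2t^{m-2}=\binom{m-2}{2}t^m=0$, because $4$ divides $m-2$. So $X''\to X'$ has a stable right inverse. Since $m\geq6$, Freudenthal's theorem gives an unstable one. Hence $S(\zeta)$ has a section over $X'$, and $\gamma$ vanishes there.

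It follows that $\gamma=q^*\beta$ for some $\beta\in\widetilde\omega^0(S^m)$, where $q:X^{-\zeta}\to S^m$ collapses the Thom spectrum onto its top cell.

*Step 2: $\beta=0$.* Let $\tau:B_+\to X^{-\zeta}$ be the stable Pontryagin–Thom map of $X\to B$. In homology it sends the fundamental class of $B$ to that of $X$. So $q\tau$ has degree $\pm1$ on the top cell of $B$, and $(q\tau)^*$ is injective. It is therefore enough to show that $\tau^*\gamma=0$.

The bundle $\zeta$ is the vertical tangent bundle. So $\tau^*\gamma$ is the fibrewise Euler characteristic $\chi(S(\xi))\in\omega^0(B)$, which is additive and fibre homotopy invariant [BG, Do]. The bundle $S(\xi\oplus\mathbb R)$ is the union of two disc bundles along $S(\xi)$, so
$$\chi(S(\xi\oplus\mathbb R))=2-\chi(S(\xi)).$$
But $\xi\oplus\mathbb R$ is trivial, so the left side is $\chi(S^m)=2$. Hence $\tau^*\gamma=0$, and so $\gamma=0$. This proves $\mathsf{TC}_r=r-1$.

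Finally, if $s=0$, then $\mathbb R^{m+1}$ has a continuous vector product. This makes $S^{m+1}$ an H-space [E], which forces $m\in\{2,6\}$ by [Ad]. For $m\ge10$ we therefore have $1\le s\le\mathsf{TC}=1$. ∎

Together with [Mi], this determines $\mathsf{TC}$ for the unit tangent bundle of every sphere $S^m$ with $m\geq2$. It is $1$ if $m\equiv2\pmod4$, and $2$ otherwise.

## 7. Proof of Theorem D

We use a theorem of McGibbon [Mc]. If $W$ is a connected infinite loop space with torsion fundamental group, and $F$ is a finite nilpotent complex, then the space of based maps from $W$ to the profinite completion of $F$ is weakly contractible. For a simply connected sphere $F$, the same follows for the $2$-completion, which is a factor of the profinite completion.

Let $W$ be the space of paths from $0$ to $\infty$ in $\Omega^\infty\Sigma^\infty(\mathbb R^3\cup\infty)$, with the involution induced by $-1$ on $\mathbb R^3$. Then $W\simeq\Omega^\infty\Sigma^\infty S^2$ is simply connected and of finite type. Its rational cohomology is concentrated in even degrees.

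Let $K$ be a CW model with finite skeleta for the Borel construction $W_{h\mathbb Z/2}$. Let $L$ be the real line bundle associated with the double cover $\widetilde K\simeq W$. The tautological paths are a fibrewise stable null-homotopy of the zero section of $3L$. Thus $\gamma(L)^3=0$ on every skeleton of $K$.

Fix an odd integer $d\ge3$.

*Step 1: $S((d+1)L)$ has no section over $K$.* A section is an equivariant map $\widetilde K\to S^d$, with the antipodal action on $S^d$. Let $\widehat S$ be a functorial $2$-completion of $S^d$.

By McGibbon's theorem, the inclusion of constant maps $\widehat S\to\mathrm{Map}(\widetilde K,\widehat S)$ is a weak equivalence. It is equivariant for the conjugation action on the target. An equivariant map $\widetilde K\to S^d$ would give a fixed point of the target, and hence a section of $\widehat S_{h\mathbb Z/2}\to\mathbb{RP}^\infty$. This is impossible, because $\widehat S_{h\mathbb Z/2}$ has the mod 2 cohomology of $\mathbb{RP}^d$.

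*Step 2: it has no section over some skeleton.* The groups $H^i(K;\pi_iS^d)$, with local coefficients, are all finite. For $i\neq d$ the coefficients are finite. For $i=d$ the group is finitely generated and rationally zero, since $d$ is odd.

Let $E_i$ be the set of homotopy classes of sections over $K^{(i)}$ that extend to $K^{(i+1)}$. By obstruction theory, each fibre of the restriction $E_i\to E_{i-1}$ has at most $|H^i(K;\pi_iS^d)|$ elements. So every $E_i$ is finite.

If all the $E_i$ were nonempty, their inverse limit would be nonempty. The homotopy extension property would then give a section over $K$, contradicting Step 1.

*Step 3: the example.* Let $B$ be a skeleton of $K$ over which $S((d+1)L)$ has no section, and put $\xi=nL\oplus\mathbb R$. Along either pole $B\to X$, the bundle $\zeta$ restricts to $nL$. Since $(s+1)\zeta$ has a nowhere zero section, we get $(s+1)n>d+1$. For large $d$, Corollary B gives $\mathsf{TC}\ge s\ge M$.

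On the other hand, $X$ is the union of two hemisphere bundles, and on each of them $\zeta$ is the pullback of $nL$. So $\gamma^3$ vanishes on each, and $\gamma^6=0$ on $X$. If $n\ge3$, then $\gamma$ itself vanishes on each, and $\gamma^2=0$. ∎

## References

[Ad] J. F. Adams, *On the non-existence of elements of Hopf invariant one*, Ann. of Math. 72 (1960).

[AD] R. S. Arora and N. Daundkar, *Monoidal and symmetrized parametrized topological complexity*, arXiv:2608.08737.

[BG] J. C. Becker and D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975).

[C] M. C. Crabb, *On the fibrewise topological complexity of sphere and projective bundles*, arXiv:2305.12836.

[CFW] D. C. Cohen, M. Farber and S. Weinberger, *Topology of parametrized motion planning algorithms*, SIAM J. Appl. Algebra Geom. 5 (2021).

[CJ] M. C. Crabb and I. M. James, *Fibrewise Homotopy Theory*, Springer, 1998.

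[DE] J.-P. Doeraene and M. El Haouari, *Up-to-one approximations of sectional category and topological complexity*, Topology Appl. 160 (2013).

[Do] A. Dold, *The fixed point index of fibre-preserving maps*, Invent. Math. 25 (1974).

[E] B. Eckmann, *Stetige Lösungen linearer Gleichungssysteme*, Comment. Math. Helv. 15 (1943).

[FP] M. Farber and A. K. Paul, *Sequential parametrized topological complexity of sphere bundles*, arXiv:2308.10595.

[FW] M. Farber and S. Weinberger, *Parametrized topological complexity of sphere bundles*, arXiv:2202.05796.

[FW2] M. Farber and S. Weinberger, *Parametrized motion planning and topological complexity*, arXiv:2202.05801.

[G] B. Gray, *On generalized Whitehead products*, arXiv:0911.3133.

[J] I. M. James, *The Topology of Stiefel Manifolds*, Cambridge University Press, 1976.

[Ma] M. Mather, *Pull-backs in homotopy theory*, Canad. J. Math. 28 (1976).

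[Mc] C. A. McGibbon, *A note on Miller's theorem about maps out of classifying spaces*, Proc. Amer. Math. Soc. 124 (1996), 3241–3245.

[Mi] Y. Minowa, *Parametrized topological complexity of spherical fibrations over spheres*, arXiv:2406.17227.
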